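\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Cells of Kronecker moduli spaces and Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Free}{\mathsf{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
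\newcommand{\Tam}{\operatorname{\mathbf{Tam}}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the moduli space of stable $m$-tuples of $e\times d$ matrices is paved by affine spaces whenever $e\equiv\pm1 \pmod d$. More generally, we prove Reineke's cell decomposition conjecture for every bipartite quiver, when the stability is given by an integral form equal to $1$ on each sink and on the dimension vector. Such spaces need not carry any torus action. The proof creates one by a smooth degeneration.

For three $n\times(n-1)$ matrices, the cells are indexed by the intervals of the Tamari lattice, and their dimensions give an explicit statistic for the Betti numbers. We show that Chapoton's valence polynomial in three variables records the ranks of the three matrices. This explains its ternary symmetry.
\end{abstract}

\section{Stable representations and pavings}

Let $X$ be a complex algebraic variety. A \textit{paving} of $X$ is a chain of closed subsets $\emptyset=X_0\subset\dots\subset X_r=X$ such that each $X_i\setminus X_{i-1}$ is isomorphic to an affine space. These differences are the \textit{cells}. When $X$ is smooth and projective, the number of cells of dimension $i$ is the Betti number $b_{2i}(X)$.

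Let $V$ and $W$ be vector spaces of coprime dimensions $d\geq1$ and $e$. A tuple of linear maps $f_1,\dots,f_m:V\to W$ is \textit{stable} if
\begin{equation*}
  \dim\big(f_1(U)+\dots+f_m(U)\big)\geq \frac{e}{d}\dim U
\end{equation*}
for every subspace $U\subset V$. Up to change of bases, the stable tuples form a smooth projective variety $K^{(m)}_{d,e}$, the \textit{Kronecker moduli space} \cite{King}. For example, $K^{(m)}_{1,e}$ is a Grassmannian, paved by its Schubert cells. Reflection and duality give an isomorphism $K^{(m)}_{d,e}\simeq K^{(m)}_{d,md-e}$, see \cite{ACMR}.

\medskip

Reineke \cite{Reineke} conjectured that moduli spaces of stable quiver representations with coprime dimension vector have pavings. They are known to be rational \cite{Schofield}. The usual way to look for cells is to rescale the arrows, which reduces the question to a covering quiver \cite{Reineke,Weist,KW,BoosFranzen}. This method stops when the quiver is a tree, because rescaling then acts trivially. Already for $K^{(5)}_{2,5}$, one meets the space of five points on a line. This is the del Pezzo surface of degree $5$, whose automorphism group is finite.

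\medskip

Let $Q$ be a bipartite quiver, with all arrows going from a set $I$ of sources to a set $J$ of sinks. Fix arbitrary integers $(k_i)_{i\in I}$. For a representation $X$ with spaces $V_i$ and $W_j$, put
\begin{equation*}
  \theta(X)=\sum_{j\in J}\dim W_j-\sum_{i\in I}k_i\dim V_i .
\end{equation*}
Let $\mathbf d$ be a dimension vector with $\theta(\mathbf d)=1$. A representation of dimension $\mathbf d$ is \textit{stable} if $\theta(X')\geq 1$ for all its nonzero subrepresentations $X'$. This is both stability and semistability for the slope $-\theta/\dim$, so there is a smooth projective moduli space $M(Q,\theta,\mathbf d)$.

\begin{theorem}
  \label{main}
  For every bipartite quiver $Q$, all integers $k_i$ and every $\mathbf d$ with $\theta(\mathbf d)=1$, the variety $M(Q,\theta,\mathbf d)$ has a paving.
\end{theorem}

The proof occupies section \ref{degenerations}. Taking a single source gives two classical families.

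\begin{corollary}
  \label{classical}
  The following varieties have pavings.
  \begin{itemize}
  \item[(A)] The Kronecker moduli spaces $K^{(m)}_{d,kd\pm1}$, for all $m$, $k$ and $d$.
  \item[(B)] The quotients $\big(\prod_j \operatorname{Gr}(a_j,\CC^d)\big)/\!/\operatorname{SL}_d$ for the polarization $\mathcal O(1,\dots,1)$, whenever $\sum_j a_j\equiv\pm1\pmod d$.
  \end{itemize}
\end{corollary}

In each case one sign is an instance of the theorem. The other follows from the isomorphism above for (A), and by taking annihilators for (B). The motives of the spaces in (A) are the subject of \cite{ACMR}. Those in (B) include the configurations of $2d+1$ points in $\PP^{d-1}$, whose Euler characteristics are related to counts of rational plane curves \cite{RW}.

When all $k_i$ equal $1$, rescaling arrows is enough, and the theorem essentially follows from Weist's localization \cite{Weist}. In general we degenerate the moduli space to a smooth projective variety that has a torus action.

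\section{The case of Tamari intervals}

\label{tamari}

Let $\Tam_n$ be the Tamari lattice on binary trees with $n$ nodes, and write $\lessdot$ for its cover relation. Chapoton \cite{Chapoton} studied the polynomial
\begin{equation*}
  \DD_n(x,y,z)=\sum_{S\leq T}
  x^{\#\{S'\,:\,S\lessdot S'\leq T\}}\;
  y^{\#\{T'\,:\,T\lessdot T'\}}\;
  z^{\#\{S'\,:\,S'\lessdot S\}},
\end{equation*}
which is $\DD_n(x,y,\overline y,1)$ in his notation. For instance, $\DD_2=x+y+z$ and
\begin{equation*}
  \DD_3=xyz+x^2+y^2+z^2+3(xy+xz+yz).
\end{equation*}
He proved that $\DD_n$ is symmetric by computing an algebraic equation with $1478$ terms for its generating series. For later work on refined counts of intervals, see \cite{FH,BCP,FFN,BLM}.

Chapoton also noticed that the number of intervals of $\Tam_n$ is the Euler characteristic of $K_n=K^{(3)}_{n-1,n}$, see \cite{ACMR}. The three variables have a simple meaning on this variety. Let $K_n^{a,b,c}$ be the locus where the kernels of $f_1,f_2,f_3$ have dimensions $a,b,c$.

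\begin{theorem}
  \label{ranks}
  For all $n\geq2$,
  \begin{equation*}
    \DD_n(x,y,z)=\sum_{a,b,c}\chi\big(K_n^{a,b,c}\big)\,x^ay^bz^c .
  \end{equation*}
\end{theorem}

The ternary symmetry thus comes from permuting the three matrices. The proof is in section \ref{series} and needs no computer algebra.

\medskip

The authors of \cite{ACMR} ask for a statistic on Tamari intervals that gives the Betti numbers. To describe one, we need some trees.

An \textit{$m$-coloured tree} of size $n$ is a finite bipartite tree with $n$ white vertices, whose black vertices have degree at least $2$, and whose edges have colours in $\{1,\dots,m\}$, distinct around each vertex. Such trees are taken up to isomorphism.

A tree $\tau$ defines a tuple $X_\tau$ of linear maps. The space $W$ has the white vertices as a basis. For each black vertex $b$, let $V_b$ be the space of linear combinations of the neighbours of $b$ whose coefficients add up to $0$. Then $V=\bigoplus_b V_b$ has dimension $n-1$. On $V_b$, the map $f_c$ keeps only the term of the neighbour joined to $b$ by the colour $c$, and is zero if there is no such neighbour.

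Let $\Free$ be the free group on $g_1,\dots,g_m$, with the Magnus order. To define it, expand $g_c$ as $1+\xi_c$ in noncommuting variables, list the words in the $\xi_c$ by length and then lexicographically, and compare two elements at the first coefficient where they differ. This total order is invariant under left and right multiplication.

Give the vertices of $\tau$ positions in $\Free$ so that $p(w)=p(b)g_c$ along each edge of colour $c$ from a black vertex $b$ to a white vertex $w$. The positions are unique up to left multiplication. Put $d_b=\deg b-1$ and
\begin{equation}
  \label{delta}
  \delta(\tau)=\sum_b d_b\,\#\{(c,w) : p(w)>p(b)g_c\}-\binom n2-\sum_{\{b,b'\}}d_bd_{b'} .
\end{equation}
Here $c$ runs over all colours, $w$ over all white vertices, and $\{b,b'\}$ over unordered pairs of distinct black vertices.

\begin{theorem}
  \label{cells}
  For $n\geq2$, the variety $K^{(m)}_{n-1,n}$ has a paving with one cell for each $m$-coloured tree $\tau$ of size $n$. This cell contains $X_\tau$ and has dimension $\delta(\tau)$.
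\end{theorem}

This is proved in section \ref{treecells}.

For $m=3$, these trees encode Tamari intervals. Bernardi and Bonichon \cite{BB} map the intervals of $\Tam_n$ bijectively to rooted simple triangulations with $n$ inner vertices. Bernardi and Fusy \cite{BF} map these bijectively to $3$-mobiles with $n$ white nodes. The composite is described in \cite[\S 4]{FH}. A $3$-mobile is a plane tree whose inner nodes are trivalent and alternately black and white, whose leaves are adjacent to black nodes, and whose edges carry three colours in a prescribed cyclic order around each node. Erase the leaves, and then the black nodes left with degree $1$. What remains is a $3$-coloured tree, and this step is reversible.

Writing $\tau(S,T)$ for the tree of an interval, we obtain the statistic asked for in the case of three matrices:
\begin{equation*}
  \sum_{S\leq T}q^{\delta(\tau(S,T))}=\sum_i b_{2i}(K_n)\,q^i .
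\end{equation*}
For $n=2$ and $n=3$, formula \eqref{delta} gives the coefficients $(1,1,1)$ and $(1,1,3,3,3,1,1)$.

\section{Degenerations}

\label{degenerations}

We prove theorem \ref{main} by induction in a larger class of moduli spaces, where each source carries two flags.

\subsection{Attracting sets}

We use throughout the Quillen--Suslin theorem that vector bundles on an affine space are trivial. It implies that a Grassmann bundle of a vector bundle over a paved variety is paved.

\begin{lemma}
  \label{attract}
  Let $\CC^*$ act on a smooth quasi-projective variety $\cM$. Assume that $\lim_{s\to0}s\cdot\eta$ exists for all $\eta\in\cM$, and that the fixed locus is paved.
  \begin{itemize}
  \item[(A)] The preimages of the cells under the limit map form a paving of $\cM$. The dimension of the cell over $C$ is $\dim C$ plus the number of positive weights in the tangent space of $\cM$ at a point of $C$.
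  \item[(B)] If $\epsilon:\cM\to\Aff^1$ is a smooth morphism with $\epsilon(s\cdot\eta)=s\,\epsilon(\eta)$, then $\epsilon^{-1}(1)$ is paved.
  \end{itemize}
\end{lemma}

\begin{proof}
  By Bia{\l}ynicki-Birula's theorem \cite{Bia}, each component $Z$ of the fixed locus is smooth, and the set $Z^+$ of points with limit in $Z$ is locally closed. Moreover, Zariski locally on $Z$ and equivariantly, $Z^+$ is the product of $Z$ with the positive part of the tangent space.

  Embed $\cM$ equivariantly in a projective space. The smallest weight of a nonzero coordinate is upper semicontinuous. Each of its level sets is a union of sets $Z^+$, which are open and closed in it. So the $Z^+$ can be listed in such a way that all initial unions are closed. It is therefore enough to study the preimage of one cell $C\subset Z$.

  This preimage is the spectrum of a nonnegatively graded ring $A$ with $A_0=\CC[C]$. Each graded piece of $A_+/A_+^2$ is projective over $A_0$, hence free. Homogeneous lifts of a basis generate $A$ over $A_0$, and are algebraically independent by dimension. This proves (A).

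  In (B), the differential of $\epsilon$ at a fixed point is nonzero and factors through the weight $1$ part of the tangent space. Thus $\epsilon\in A_1$ vanishes in no fibre of the vector bundle $A_1$ on $C$. The module $A_1/A_0\epsilon$ is then projective, hence free, and we can take $\epsilon$ as one of the generators. The equation $\epsilon=1$ defines an affine space.
\end{proof}

\subsection{Networks}

A \textit{network} $\Gamma$ is a finite bipartite graph, possibly with multiple edges, on a nonempty set $I$ of sources and a set $J$ of sinks, together with the following data.
\begin{itemize}
\item Each sink $j$ has a positive integer $e_j$.
\item Each source $i$ has a nonzero vector space $V_i$ and two \textit{flag types}. A flag type is a sequence of \textit{steps} $a=1,\dots,r$, with positive dimensions $d_a$ adding up to $\dim V_i$ and with weights $\lambda_a\in\ZZ$.
\item Each edge is either \textit{free}, or \textit{anchored} at one step of one flag of its source. At most one edge is anchored at each step.
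\end{itemize}
We require that consecutive steps of each flag satisfy
\begin{equation}
  \label{gap}
  \lambda_a\leq\lambda_{a+1},\quad\text{with strict inequality if an edge is anchored at } a,
\end{equation}
and that
\begin{equation}
  \label{total}
  \sum_j e_j+\sum_a\lambda_ad_a=1 .
\end{equation}
Unless a flag is specified, sums and products over $a$ run over all steps of all flags.

A \textit{configuration} consists of two flags $0=F_0\subset\dots\subset F_r=V_i$ of the given types in each $V_i$, and of a quotient
\begin{equation*}
  E_j=\bigoplus_{h\text{ edge at }j}E_h\longrightarrow W_j
\end{equation*}
of dimension $e_j$ for each sink. Here $E_h=V_i$ if $h$ is a free edge at $i$, and $E_h=\gr_a=F_a/F_{a-1}$ if $h$ is anchored at $a$.

The configurations form a smooth projective variety $Y(\Gamma)$, a tower of Grassmann bundles over a product $\mathit{Fl}$ of flag varieties. Put $V=\bigoplus_i V_i$ and $G=\prod_i\operatorname{GL}(V_i)$. The quotient $PG$ of $G$ by the scalars acts on $Y(\Gamma)$.

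By a \textit{subspace} of $V$, we mean a sum $U=\bigoplus_i U_i$ with $U_i\subset V_i$. It defines subspaces $\gr_aU=(U_i\cap F_a)/(U_i\cap F_{a-1})$ of $\gr_a$, hence subspaces $E_j(U)\subset E_j$. Let $W_j(U)$ be the image of $E_j(U)$ in $W_j$, and put
\begin{equation*}
  \theta(U)=\sum_j\dim W_j(U)+\sum_a\lambda_a\dim\gr_aU .
\end{equation*}
Thus $\theta(V)=1$. The configuration is \textit{stable} if $\theta(U)\geq1$ for all $U\neq0$.

If a decomposition $V=U\oplus U'$ splits all the flags and the kernels of all the maps $E_j\to W_j$, then $\theta(U)+\theta(U')=1$. So a stable configuration is \textit{indecomposable}: one of $U$ and $U'$ is zero. In particular, a disconnected network has no stable configuration.

\medskip

The setting of theorem \ref{main} is the case where all edges are free and both flags of $V_i$ have a single step, of weights $-k_i$ and $0$. Indeed, we can discard vertices of dimension $0$, and the case $V=0$ gives a point. If $V\neq0$, a stable representation is generated by $V$, because the subrepresentation generated by $V$ must have $\theta\geq1$. Dividing by $\prod_j\operatorname{GL}(W_j)$ then identifies stable representations with stable configurations.

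\subsection{Spreading an edge}

\label{spreading}

Suppose that a source $i$ has a free edge $h$, and a flag $F$ with strictly increasing weights and no anchored edge. Let $\Gamma_0$ be obtained by replacing $h$ with $r$ edges to the same sink, one anchored at each step of $F$. This is again a network. We say that $h$ has been \textit{spread} along $F$.

The Rees module
\begin{equation*}
  \sum_{a=1}^r\epsilon^aF_a[\epsilon]\subset V_i[\epsilon]
\end{equation*}
defines a vector bundle $\cR$ on $\mathit{Fl}\times\Aff^1$. Its fibre is $V_i$ where $\epsilon\neq0$, and $\bigoplus_{a=1}^r\gr_a$ where $\epsilon=0$. The scaling of $\Aff^1$ by $s\in\CC^*$ lifts to $\cR$, as the identity of $V_i$ away from $0$ and as $s^{-a}$ on $\gr_a$ over $0$. Intersecting with the $F_a[\epsilon]$ gives a filtration of $\cR$ by subbundles, with quotients isomorphic to the $\gr_a$.

Using $\cR$ in place of $E_h$, we get a smooth projective family $\cY\to\Aff^1$ with commuting actions of $PG$ and $\CC^*$. Its fibre is $Y(\Gamma)$ away from $0$ and $Y(\Gamma_0)$ over $0$.

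\begin{proposition}
  \label{git}
  Let $\Gamma$ be any network.
  \begin{itemize}
  \item[(A)] The stable configurations form a principal $PG$-bundle over a smooth projective variety $M(\Gamma)$, which is irreducible or empty.
  \item[(B)] For a fixed configuration, the subspaces $U$ with given dimensions $\dim U_i$ and with $\theta(U)\leq0$ form a closed subset of a product of Grassmannians.
  \item[(C)] When an edge is spread, the quotient of the stable locus of $\cY$ is a smooth projective family $\cM\to\Aff^1$, with fibres $M(\Gamma)$ over $1$ and $M(\Gamma_0)$ over $0$.
  \end{itemize}
\end{proposition}

\begin{proof}
  We write the argument for the family $\cY$. Omitting $\Aff^1$ and $\cR$ gives the argument for a single network. Consider the line bundle
  \begin{equation*}
    \cL=\bigotimes_j\det W_j\otimes\bigotimes_a(\det\gr_a)^{\lambda_a}.
  \end{equation*}

  We first show that $\cL$ is globally generated. It is a quotient of the pullback of the bundle
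  \begin{equation*}
    \mathcal B=\bigotimes_j\textstyle\bigwedge^{e_j}E_j\otimes\displaystyle\bigotimes_a(\det\gr_a)^{\lambda_a}
  \end{equation*}
  on $\mathit{Fl}\times\Aff^1$. The free edges other than $h$ contribute trivial bundles. Each $\gr_a$ occurs at most once among the anchored edges and the quotients of the filtration of $\cR$. Hence $\mathcal B$ has a filtration whose quotients are external tensor products, over all flags, of bundles
  \begin{equation*}
    \bigotimes_{a=1}^r\Big(\textstyle\bigwedge^{p_a}\gr_a\otimes(\det\gr_a)^{\lambda_a}\Big),
  \end{equation*}
  where $p_a>0$ and $a<r$ imply $\lambda_a+1\leq\lambda_{a+1}$. Such a bundle is homogeneous and irreducible. Its highest weight lists $p_a$ entries $\lambda_a+1$ and then $d_a-p_a$ entries $\lambda_a$, for $a=r,\dots,1$. This sequence is nonincreasing. By the Borel--Weil--Bott theorem, the bundle is globally generated and has no higher cohomology. Together, these two properties pass to extensions. So $\mathcal B$ and $\cL$ are globally generated.

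  Next we compute Mumford's weights. Let $\rho$ be a one-parameter subgroup of $G$, and let $U^\nu\subset V$ be the sum of its weight spaces of weights at least $\nu$. The orbit map of a configuration $\eta$ extends to $s=0$, and the tautological bundles pull back to equivariant bundles on a line. Such a bundle amounts to a filtration of its fibre at $1$, and its fibre at $0$ is the associated graded space. Subbundles and quotient bundles carry the induced filtrations. Here these are $\gr_aU^\nu$ and $W_j(U^\nu)$. The weight of $\rho$ on the fibre of $\cL$ at $\lim_{s\to0}\rho(s)\eta$ is therefore
  \begin{equation}
    \label{weight}
    \sum_\nu \nu\,\big(\theta(U^\nu)-\theta(U^{\nu+1})\big).
  \end{equation}

  Take $\rho$ with weight $1$ on $U$ and weight $0$ on a complement, so that \eqref{weight} equals $\theta(U)$. Since $\cL$ is globally generated, this is also the largest weight of a $\rho$-homogeneous section of $\cL$ that does not vanish at $\eta$. Hence $\theta(gU)\leq0$ holds at $\eta$ if and only if all sections of positive weight vanish at $g^{-1}\eta$. This is a closed condition on $g\in G$, which proves (B).

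  The bundle $\mathcal A=\bigotimes_a(\det\gr_a)^a$ is ample on $\mathit{Fl}$. The bundle $\cL$ is globally generated, and ample on the fibres over $\mathit{Fl}\times\Aff^1$. So $\cL^l\otimes\mathcal A$ is ample over $\Aff^1$ for all $l\geq1$. Its weights are given by \eqref{weight} with $\theta$ replaced by
  \begin{equation*}
    \theta_l(U)=l\,\theta(U)+\sum_a a\dim\gr_aU .
  \end{equation*}
  Let $N=\dim V$. The scalars act trivially on $(\cL^l\otimes\mathcal A)^N\otimes(\det V)^{-\theta_l(V)}$, and the weight of $\rho$ for this bundle is
  \begin{equation*}
    \sum_\nu\big(N\theta_l(U^\nu)-\theta_l(V)\dim U^\nu\big).
  \end{equation*}
  The terms with $U^\nu=0$ or $V$ vanish. For any other $U$, the term is $l\,(N\theta(U)-\dim U)$ plus a quantity bounded independently of $l$ and $\eta$. The integer $N\theta(U)-\dim U$ is nonzero, and it is positive exactly when $\theta(U)\geq1$. By the Hilbert--Mumford criterion \cite{MFK}, for large $l$ both the stable and the semistable points are exactly our stable configurations.

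  The quotient $\cM$ is thus geometric and projective over $\Aff^1$, and its formation commutes with taking fibres. The stabilizer in $G$ of a configuration is the group of units of an algebra, namely the endomorphisms preserving all flags and kernels. So it is connected. For a stable configuration it is also finite modulo scalars, hence equal to the scalars. The quotient map is then a principal $PG$-bundle, and $\cM$ is smooth over $\Aff^1$ because $\cY$ is.
\end{proof}

By \eqref{total}, the scalars act on $\cL$ with weight $1$. After tensoring with $\cL^{-1}$, the bundles $W_j$ and $F_a/F_{a'}$ therefore descend to vector bundles on $M(\Gamma)$.

\subsection{Fixed points}

Choose an integer $\gamma_h$ for each edge of a network $\Gamma$. Multiplying $E_h$ by $s^{\gamma_h}$ defines an action of $\CC^*$ on $Y(\Gamma)$. It does not change the numbers $\theta(U)$, so it descends to $M(\Gamma)$. The action on the special fibre in section \ref{spreading} is of this form.

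A \textit{lift} of $\Gamma$ is given by decompositions $d_a=\sum_{\nu\in\ZZ}d_{a,\nu}$ and $e_j=\sum_{\nu\in\ZZ}e_{j,\nu}$ into nonnegative integers, such that the two flags of each source have the same total dimension in each degree $\nu$. It defines a network $\widehat\Gamma$ with sources $(i,\nu)$ and sinks $(j,\nu)$. The steps keep their weights. Each edge $h$ from $i$ to $j$ gives edges of the same kind from $(i,\nu)$ to $(j,\nu+\gamma_h)$. Vertices and steps of dimension $0$ are omitted, along with their edges. Conditions \eqref{gap} and \eqref{total} still hold.

For quivers, the following lemma is due to Weist \cite{Weist}.

\begin{lemma}
  \label{fixed}
  The fixed locus of $M(\Gamma)$ is the disjoint union of the $M(\widehat\Gamma)$, where the lifts are taken up to a global shift of $\nu$.
\end{lemma}

\begin{proof}
  Let $\eta$ be a stable configuration whose class is fixed. Its stabilizer in $G\times\CC^*$ is an extension of $\CC^*$ by the scalars. So it is a torus, and the extension splits. There is thus a one-parameter subgroup $\rho$ of $G$, unique up to scalars, such that $(\rho(s),s)$ fixes $\eta$. This says that the flags are graded for the grading $\rho$ of $V$, and that the kernels are graded once $E_h$ is shifted by $\gamma_h$. In other words, $\eta$ comes from a configuration of a lift, unique up to shift and isomorphism. That configuration is clearly stable.

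  Conversely, a stable configuration of a lift gives a configuration of $\Gamma$ such that $\theta(U)\geq1$ for all graded $U\neq0$. The subspaces of given dimensions with $\theta(U)\leq0$ form a $\rho$-invariant projective variety, by proposition \ref{git}(B). If nonempty, it contains a fixed point, that is, a graded subspace. So the configuration is stable for $\Gamma$.

  Only connected lifts contribute, and they are finite in number up to shift. We get injective morphisms from the projective varieties $M(\widehat\Gamma)$ whose images partition the fixed locus. The fixed locus is smooth. By Zariski's main theorem, these morphisms are isomorphisms onto its components.
\end{proof}

\subsection{The induction}

Theorem \ref{main} is a special case of the following statement.

\begin{theorem}
  \label{networks}
  For every network $\Gamma$, the variety $M(\Gamma)$ has a paving.
\end{theorem}

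\begin{proof}
  Let $|\Gamma|=\dim V+\sum_je_j$. We use induction on the tuple of nonnegative integers
  \begin{equation*}
    \big(|\Gamma|,\ \ |\Gamma|-\#\text{vertices},\ \ \#\text{free edges},\ \ \#\text{edges}+\#\text{steps}\big),
  \end{equation*}
  ordered lexicographically. A lift has the same value of $|\Gamma|$. It has more vertices than $\Gamma$, unless each vertex $v$ lifts to a single vertex $(v,\nu_v)$. In that case it is obtained from $\Gamma$ by deleting the edges $h:i\to j$ with $\nu_j\neq\nu_i+\gamma_h$. So a lift is never larger than $\Gamma$.

  We may assume that $M(\Gamma)$ is nonempty, so that $\Gamma$ is connected. We use the first of the following cases that applies.

  \medskip
  \textit{Case 1: the graph has a cycle.} Let $\gamma$ be $1$ on one edge of the cycle and $0$ on all other edges. The equations $\nu_j=\nu_i+\gamma_h$ cannot hold all around the cycle, so every lift is strictly smaller than $\Gamma$. Lemmas \ref{fixed} and \ref{attract}(A) give a paving.

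  \medskip
  \textit{Case 2: some sink $j$ has a single edge, anchored at a step $a$.} Then $W_j$ is a quotient of $\gr_a$, which amounts to a refinement of the flag. Delete $j$, and replace the step $a$ by two steps: the kernel, with weight $\lambda_a$, followed by the quotient, with weight $\lambda_a+1$. The kernel is omitted if it is zero. By \eqref{gap}, the result is a network. It is smaller, and has the same configurations and the same function $\theta$.

  \medskip
  \textit{Case 3: some flag without anchored edges has $\lambda_a=\lambda_{a+1}$.} Merge these two steps to get a smaller network $\Gamma'$. The function $\theta$ does not depend on $F_a$, so $M(\Gamma)$ is a Grassmann bundle of $F_{a+1}/F_{a-1}$ over $M(\Gamma')$.

  \medskip
  \textit{Case 4: some source has a free edge and a flag without anchored edges.} The weights of this flag are strictly increasing, as case 3 does not apply. Spread the edge along it, and consider the family $\cM\to\Aff^1$ of proposition \ref{git}(C). It is proper and $\CC^*$-equivariant, so every point has a limit as $s\to0$. The fixed points lie in $M(\Gamma_0)$. The network $\Gamma_0$ has one free edge fewer than $\Gamma$, so all its lifts are smaller than $\Gamma$. Lemmas \ref{fixed} and \ref{attract}(B) give a paving of $M(\Gamma)$.

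  \medskip
  \textit{Case 5: none of the above.} The graph is a tree. After deleting the sinks of degree $1$, we are left with a single source or with a tree whose leaves are sources. So some source $i$ has at most one edge to a sink of degree at least $2$. Its other edges are free, since case 2 does not apply. \emph{One of the two flags of $i$ therefore has no anchored edge.} Call it $F'$, and call the other one $F$. Since cases 3 and 4 do not apply, the weights of $F'$ are strictly increasing and $i$ has no free edge.

  Take a stable configuration and a basis of $V_i$ adapted to both flags. If $i$ has no edge, it is the only vertex. Indecomposability gives $\dim V_i=1$, and $M(\Gamma)$ is a point.

  Otherwise, $i$ has exactly one edge. It is anchored at a step $a$ of $F$ and goes to a sink $j$ adjacent to another source. The basis vectors belonging to the other steps of $F$ span a direct summand of the configuration. So $F$ has only one step. Adding its weight to those of $F'$, we get integers $\mu_1<\dots<\mu_r$. Apply stability to the subspace $F'_1$, and to the nonzero subspace obtained from $V$ by replacing $V_i$ with $F'_{r-1}$. This gives
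  \begin{equation*}
    1\leq(\mu_1+1)\dim F'_1
    \qquad\text{and}\qquad
    1\leq1-\mu_r\dim(V_i/F'_{r-1}).
  \end{equation*}
  Hence $\mu_1\geq0\geq\mu_r$, so that $r=1$ and $\mu_1=0$.

  Let $\Gamma'$ be the smaller network obtained by deleting $i$, and write $V=V'\oplus V_i$. The inequality $\theta(V')\geq1$ forces $W_j(V')=W_j$. So the configuration restricts to a stable configuration of $\Gamma'$. The kernel of $V_i\to W_j$ has $\theta=0$, hence is zero.

  Conversely, take a stable configuration of $\Gamma'$ and an injective map $V_i\to W_j$. For a subspace $U=U'\oplus U_i$, we have $\theta(U)\geq\theta(U')\geq1$ if $U'\neq0$, and $\theta(U)=\dim U_i$ otherwise. So we get a stable configuration of $\Gamma$. Thus $M(\Gamma)$ is a Grassmann bundle of $W_j$ over $M(\Gamma')$, and it is paved.
\end{proof}

\begin{remark}
  For five points on a line, there is one source of dimension $2$ and weight $-2$, with five sinks of dimension $1$. The first point becomes a flag with weights $(-2,-1)$. Spreading the second edge along it degenerates the factor $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$. The fixed locus in the special fibre of $\cM$ consists of two lines and three points, which gives the expected $7$ cells. In this example, the action is an algebraic counterpart of a bending flow on polygons \cite{KM}.
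\end{remark}

\section{Coloured trees}

We now return to $K^{(m)}_{n-1,n}$, for which $\theta=\dim W-\dim V$.

\subsection{Cells and their dimensions}

\label{treecells}

The next lemma underlies Weist's computation of the Euler characteristic \cite{Weist}. We include a short proof. The definition of $X_\tau$ also makes sense as a representation of the tree $\tau$ itself, with black sources and white sinks.

\begin{lemma}
  \label{ontree}
  Let $\tau$ be a bipartite tree. It has a stable representation with $\theta=1$ and no zero space if and only if all its sources have degree at least $2$. This representation is then $X_\tau$.
\end{lemma}

\begin{proof}
  Let $X$ be such a representation. If there is no source, $X$ is a line. Otherwise, choose a source $b$ with neighbours $w_0,\dots,w_r$ such that $w_1,\dots,w_r$ are leaves. The kernel of $V_b\to W_{w_1}\oplus\dots\oplus W_{w_r}$ generates a subrepresentation with $\theta\leq0$, so this map is injective and $r\geq1$.

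  Deleting $b,w_1,\dots,w_r$ leaves a nonzero subrepresentation $X'$. Since $\theta(X')\geq1$, the map is bijective and $\theta(X')=1$. By induction $X'$ has the stated form, so $W_{w_0}$ is a line. Each summand $W_{w_i}$ of $V_b$ injects into $W_{w_0}$, because the kernel generates a subrepresentation with $\theta=0$. So all the $W_{w_i}$ are lines, and rescaling them gives $X\simeq X_\tau$.

  Conversely, a nonzero subspace $U_b\subset V_b$ in $X_\tau$ involves at least $\dim U_b+1$ neighbours of $b$. For $U=\bigoplus U_b\neq0$, the corresponding edges form a forest, which has at least $\dim U+1$ white vertices. So $X_\tau$ is stable.
\end{proof}

\begin{proof}[Proof of theorem \ref{cells}]
  Let $N_l\subset\Free$ be the normal subgroup on which the first $l$ nonconstant coefficients of the Magnus expansion vanish. The next coefficient is a homomorphism $N_l\to\ZZ$ with kernel $N_{l+1}$. After dropping repetitions and dividing by positive integers, we get isomorphisms $\pi_l:N_l/N_{l+1}\to\ZZ$. The $N_l$ have trivial intersection, and $g\in N_l\setminus N_{l+1}$ satisfies $g>1$ exactly when $\pi_l(g)>0$.

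  Let $Q_l$ be the quiver with a source and a sink for each $g\in\Free/N_l$, and an arrow of colour $c$ from the source $g$ to the sink $gg_c$. Then $Q_0$ is the Kronecker quiver, and $Q_{l+1}\to Q_l$ is a covering with group $\ZZ$. Choosing one preimage of each vertex describes it by integers $\gamma_h$ on the arrows of $Q_l$. By lemma \ref{fixed}, the fixed locus in a moduli space of $Q_l$ consists of moduli spaces of $Q_{l+1}$. After $l$ such steps, we reach the stable representations of $Q_l$ of total dimension $(n-1,n)$, up to translation by $\Free/N_l$.

  For large $l$, the group $N_l$ has no nontrivial element of length at most $4n$. Connected subquivers of $Q_l$ with at most $2n-1$ vertices are then trees, and each coloured tree of size $n$ embeds in $Q_l$, uniquely up to translation. By lemma \ref{ontree}, the last fixed locus is the finite set of the $X_\tau$. Lemma \ref{attract}(A), applied $l$ times, gives a paving with one cell through each $X_\tau$.

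  The tangent space $T$ at $X_\tau$ is given by the exact sequence
  \begin{equation*}
    0\to\CC\to\End V\oplus\End W\to\Hom(V,W)^m\to T\to0 .
  \end{equation*}
  This sequence is graded by $\Free$. An endomorphism from the vertex $v$ to the vertex $v'$ has degree $p(v')p(v)^{-1}$. A map from $b$ to $w$ in the $c$-th factor has degree $p(w)(p(b)g_c)^{-1}$. The part of $T$ with degrees in $N_l$ is the tangent space for $Q_l$, and $\CC^*$ acts on its part of degree $g$ with weight $\pi_l(g)$. So the dimension of the cell is the dimension of the part of $T$ with degrees greater than $1$. The parts of $\Hom(V,W)^m$, $\End W$ and $\End V$ in these degrees give the three terms of \eqref{delta}.
\end{proof}

\subsection{Generating series}

\label{series}

\begin{proof}[Proof of theorem \ref{ranks}]
  For a representation of $Q_l$, the map $f_c$ is the direct sum of the maps on the arrows of colour $c$. Its rank is therefore invariant under each of the actions used above. A variety with an action of $\CC^*$ has the same Euler characteristic as its fixed locus. So $\chi(K_n^{a,b,c})$ is the number of $3$-coloured trees $\tau$ with $X_\tau\in K_n^{a,b,c}$.

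  For $X_\tau$, the rank of $f_c$ is the number of edges of colour $c$. Hence $\dim\ker f_c+1$ is the number of white vertices with no edge of colour $c$. Put $(x_1,x_2,x_3)=(x,y,z)$. Let $H$ be the generating series of $3$-coloured trees, where a white vertex has weight $t$ times the product of the $x_c$ over its missing colours. We must show that
  \begin{equation*}
    H=xyz\,D,\qquad\text{where } D=\sum_{n\geq1}\DD_n(x,y,z)\,t^n .
  \end{equation*}

  \textit{The trees.} Let $P_c$ and $B_c$ count the branches hanging from an edge of colour $c$ and starting with a white and a black vertex respectively. For $\{c,c',c''\}=\{1,2,3\}$,
  \begin{equation}
    \label{system}
    P_c=t\,(x_{c'}+B_{c'})(x_{c''}+B_{c''}),\qquad B_c=P_{c'}+P_{c''}+P_{c'}P_{c''}.
  \end{equation}
  Coloured trees have no nontrivial automorphism. Those with a marked white vertex are counted by $\Lambda=t\prod_c(x_c+B_c)$, which satisfies
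  \begin{equation*}
    \Lambda=P_c(x_c+B_c)\quad\text{for each }c,\qquad t\Lambda^2=P_1P_2P_3 .
  \end{equation*}
  Those with a marked black vertex are counted by $P_1P_2+P_1P_3+P_2P_3+P_1P_2P_3$, and those with a marked edge by $\sum_cP_cB_c$. A tree has one more vertex than it has edges. Using $\Lambda=P_2(y+B_2)$, we find
  \begin{equation}
    \label{H}
    H=yP_2-P_1P_3(1+P_2).
  \end{equation}

  \textit{The intervals.} By \cite[\S 3.1]{Chapoton}, we have $D=\Phi(1,1)$, where $\Phi$ and $\Theta$ are power series in $t$ with polynomial coefficients satisfying
  \begin{gather*}
    \Phi(u,v)=\Theta(u,v)+z\,\Phi(v,v)\Theta(u,v)/v,\\
    \frac{\Theta(u,v)}{tv}=u+yu\frac{\Phi(u,1)-\Phi(1,1)}{u-1}+xyu\frac{\Phi(u,u)-\Phi(u,1)}{u-1}+(x-xy)\Phi(u,u).
  \end{gather*}
  Put $\sigma=\Phi(u,u)/u$. The second equation shows that $\Theta(u,v)/v$ does not depend on $v$. The first one, at $v=u$ and at $v=1$, then gives
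  \begin{equation*}
    \frac{\Theta(u,v)}{v}=\frac{\sigma}{1+z\sigma},\qquad \Phi(u,1)=\frac{\sigma(1+zD)}{1+z\sigma}.
  \end{equation*}
  With $\alpha=(1+x\sigma)(1+z\sigma)$ and $\beta=1+xz\sigma$, the second equation becomes
  \begin{equation}
    \label{catalytic}
    (u-1)\Big(\frac{\sigma}{tu}-\alpha\Big)-y(\sigma-D)\beta=0 .
  \end{equation}

  We apply the method of \cite{BJ}. Write $\alpha'=x+z+2xz\sigma$. The partial derivative of the left side of \eqref{catalytic} with respect to $\sigma$ vanishes when
  \begin{equation}
    \label{crit1}
    u-1=tu\big((u-1)\alpha'+y\beta+xyz(\sigma-D)\big).
  \end{equation}
  With $\sigma=\sigma(u)$, this has a unique solution $u=1+O(t)$. By the chain rule, the partial derivative with respect to $u$ vanishes there too. Together with \eqref{catalytic}, this gives
  \begin{equation}
    \label{crit2}
    \sigma=tu^2\alpha,\qquad y(\sigma-D)\beta=(u-1)^2\alpha .
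  \end{equation}
  Equations \eqref{crit1} and \eqref{crit2} determine the three series $u,\sigma,D\in\mathbb Q(x,y,z)[[t]]$ coefficient by coefficient. It is therefore enough to exhibit a solution.

  \textit{The solution.} Put
  \begin{equation*}
    R=\Lambda-P_1P_3(1+P_2)=P_1(x+P_2)=P_3(z+P_2),
  \end{equation*}
  and substitute $\Lambda/R$, $P_2/(xz)$ and $H/(xyz)$ for $u$, $\sigma$ and $D$. Then $\beta=1+P_2$, and
  \begin{gather*}
    \alpha=\frac{R^2}{xzP_1P_3},\qquad
    \alpha'=\frac R{P_1}+\frac R{P_3},\qquad
    tu=\frac{P_1P_2P_3}{\Lambda R},\\
    u-1=\frac{P_1P_3\beta}{R},\qquad
    \sigma-D=\frac{P_1P_3\beta}{xyz}.
  \end{gather*}
  Both equations \eqref{crit2} follow at once. After division by $tu\beta$, equation \eqref{crit1} reads
  \begin{equation*}
    \Lambda/P_2=P_1+P_3+y+P_1P_3,
  \end{equation*}
  which is the relation $\Lambda=P_2(y+B_2)$.
\end{proof}

\section{Further properties}

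\subsection{Real roots}

Equations \eqref{system} and \eqref{H} parametrize the generating series of the $\DD_n$. They also settle one of the observations on roots made in \cite[\S 4.2]{Chapoton}.

\begin{proposition}
  For $n\geq2$,
  \begin{equation*}
    z^3\,\DD_n(z,z,z)=\frac{3}{n(2n+1)}\,[P^{n-1}]\,(z+2P+P^2)^{2n+1}.
  \end{equation*}
  All roots of this polynomial are real and nonpositive.
\end{proposition}

\begin{proof}
  For $x=y=z$, the $P_c$ all equal the solution of $P=t(z+2P+P^2)^2$, and $t\,\partial_tH=\Lambda=t(z+2P+P^2)^3$. Lagrange inversion gives the formula.

  The value $z=1$ is not a root, so write a root as $z=1-s^2$ with $s\neq0$. Since $z+2P+P^2=(1+P)^2-s^2$, the number $1/s$ is a root of the $(n-1)$-th derivative of $(\xi^2-1)^{2n+1}$. By Rolle's theorem it lies in $[-1,1]$. Hence $z\leq0$.
\end{proof}

\subsection{Open questions}

We have not proved Reineke's conjecture for arbitrary stabilities, nor for Kronecker moduli with arbitrary coprime $d$ and $e$. The hypothesis on the sinks is used when an edge is spread: a sink of weight $1$ fits into every nonzero gap between integer weights. Does theorem \ref{networks} remain true with three flags at each source?

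\medskip

Theorem \ref{ranks} shows that some bijection from intervals to coloured trees sends the three exponents in $\DD_n$ to the three kernel dimensions. Our proof does not construct one. An explicit bijection would give the involutions asked for in \cite{Chapoton}, by exchanging two colours.

\end{document}
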